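\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=0.2em}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hc}[1]{\mathcal H^{#1}_\infty}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp dimension in nonlocal ABP counterexamples]{The sharp dimension in counterexamples to Aleksandrov-Bakelman-Pucci estimates for nonlocal operators}
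\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B50, 35R09, 35B45, 35R11, 28A78.}

\begin{abstract}
We determine how thin the support of the data can be in a counterexample to the Aleksandrov-Bakelman-Pucci estimate for
\begin{equation*}
 L_au(x):=\int_{\R^n}\bigl(u(x+y)+u(x-y)-2u(x)\bigr)\frac{a(x,y)}{|y|^{n+\sigma}}\dd y\ge-f(x)\quad\text{in }B_1,
\end{equation*}
where $a$ is even in $y$ and $\lambda\le a\le\Lambda$. Jiang and Xu recently found a fixed coefficient and compactly supported subsolutions $u_j\ge d>0$ on $B_{1/4}$ with $0\le f_j\le1$ and $|\supp f_j|\to0$. We prove that, for $0<s\le n$ and suitable $\lambda<\Lambda$, Lebesgue measure can be replaced here by the $s$-dimensional Hausdorff content if and only if $s>n(\sigma-1)$. For coefficients radial in $y$, the condition is $s>n-2+\sigma$. For prescribed $\lambda<\Lambda$, some $s<n$ is always possible, and the optimal loss $n-s$ is comparable to $(\Lambda-\lambda)^2/(\Lambda+\lambda)^2$. The Green measures of our operators are carried by sets of dimension at most $s$. Finally, a counterexample for Lebesgue measure exists with a given concave modulus of continuity of $a$ if and only if that modulus is not square-Dini.
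\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Nonlocal elliptic equations; Aleksandrov-Bakelman-Pucci estimate; Hausdorff content; Green measure.

\section{Introduction}

In a uniformly elliptic equation of second order, a bounded source acting on a set of small volume has a small effect. This follows from the Aleksandrov-Bakelman-Pucci (ABP) estimate \cite[Chapter~9]{GT01}. Write $B_r(x)$ for an open ball in $\R^n$, $n\ge1$, and $B_r=B_r(0)$. If $A(x)$ is a symmetric matrix with $\lambda I\le A(x)\le\Lambda I$, and $u\in C^2(B_1)\cap C(\overline{B_1})$ is nonpositive on $\partial B_1$, then $\operatorname{tr}(AD^2u)\ge-f$ implies
\begin{equation}\label{abp}
 \sup_{B_1}u^+\le\frac{C_n}{\lambda}\|f\|_{L^n(B_1)}.
\end{equation}

This paper concerns the notion of smallness that replaces volume for operators of order $0<\sigma<2$. With $\delta_yu(x)=u(x+y)+u(x-y)-2u(x)$ and $f\ge0$, we consider
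\begin{equation}\label{operator}
 L_au(x):=\int_{\R^n}\delta_yu(x)\frac{a(x,y)}{|y|^{n+\sigma}}\dd y\ge-f(x)\ \text{ in }B_1,
 \qquad u\le0\ \text{ in }\R^n\setminus B_1.
\end{equation}
Inequalities are understood to hold at every point. A \emph{coefficient} is a Borel function $a$ such that
\begin{equation}\label{ellipticity}
 \lambda\le a(x,y)=a(x,-y)\le\Lambda,\qquad x\in\R^n,\quad y\ne0,
\end{equation}
where $0<\lambda<\Lambda$. We call it \emph{smooth} if $a\in C^\infty(\R^n\times(\R^n\setminus\{0\}))$, and \emph{radial} if it is radial in $y$. We also set
\begin{equation*}
 a_*=\frac{\Lambda+\lambda}2,\qquad \eps=\frac{\Lambda-\lambda}{\Lambda+\lambda},
\end{equation*}
so that the bounds in \eqref{ellipticity} read $|a-a_*|\le\eps a_*$.

Caffarelli--Silvestre \cite{CS09} bound $\sup u$ through local suprema of $f$ on a family of cubes covering the contact set. For the special coefficients $a=y^TA(x)y/|y|^2$, integral estimates are due to Guillen--Schwab \cite{GS12} and Kitano \cite{Kitano20,Kitano22}. In response to \cite[Question~1.1]{GS12}, Jiang--Xu \cite{JX26} show that under \eqref{ellipticity} alone, the conditions $f_j\le\mathbf1_{E_j}$ and $|E_j|\to0$ do not force $\sup u_j^+\to0$. Their frequencies are selected by a compactness argument, which leaves the fine size of the sets $E_j$ undetermined. To measure this size, we use the Hausdorff content
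\begin{equation*}
 \Hc s(E)=\inf\Bigl\{\sum_ir_i^s:\ E\subset\bigcup_iB_{r_i}(x_i)\Bigr\},\qquad0<s\le n.
\end{equation*}
The content $\Hc n$ is comparable to Lebesgue measure, and the requirement $\Hc s(E_j)\to0$ becomes strictly stronger as $s$ decreases.

\begin{question}
For which $s$ does $\Hc s(E_j)\to0$ force $\sup_{B_1}u_j^+\to0$, when $u_j$ satisfies \eqref{operator} with $f=\mathbf1_{E_j}$?
\end{question}

\begin{definition}\label{singular}
A smooth coefficient $a$ is $s$-singular if there are $d>0$, open sets $E_j\subset B_1$, and $u_j,f_j\in C_c^\infty(B_1)$ with $u_j\ge0$, $0\le f_j\le1$, $\supp f_j\subset E_j$, and
\begin{equation*}
 L_au_j\ge-f_j\ \text{ in }B_1,\qquad u_j\ge d\ \text{ on }B_{1/4},\qquad\lim_{j\to\infty}\Hc s(E_j)=0.
\end{equation*}
\end{definition}

In these terms, \cite[Theorem~1.1]{JX26} provides an $n$-singular coefficient for all $\lambda<\Lambda$, and the coefficient built there is radial. Our main theorem lowers the dimension for all $\lambda<\Lambda$ and identifies the exact range of dimensions that can occur.

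\begin{theorem}\label{main}
Let $n\ge1$, $0<\sigma<2$, and $0<s\le n$.
\begin{enumerate}
\item An $s$-singular coefficient exists for some $0<\lambda<\Lambda$ if and only if $s>n(\sigma-1)$.
\item A radial $s$-singular coefficient exists for some $0<\lambda<\Lambda$ if and only if $s>n-2+\sigma$.
\item There are $c_0,C_0>0$, depending only on $n$ and $\sigma$, with the following property for every $0<\lambda<\Lambda$. If $s\ge n-c_0\eps^2$, a radial $s$-singular coefficient exists. If $s<n-C_0\eps^2$, no coefficient is $s$-singular.
\end{enumerate}
\end{theorem}

In particular, every positive dimension occurs when $\sigma\le1$. The nonexistence assertions come from the following maximum estimates, which need no regularity of $a$. The first has the form of \eqref{abp}, with a Choquet integral in place of the Lebesgue integral.

\begin{theorem}\label{estimates}
Let $a$ satisfy \eqref{ellipticity}, and let $u\in C_b^2(\R^n)$ satisfy \eqref{operator}.
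\begin{enumerate}
\item If $1<\sigma<2$, then
\begin{equation*}
 \sup_{B_1}u^+\le\frac{C_n}\lambda\left(\int_0^\infty\Hc{n(\sigma-1)}\bigl(\{x\in B_1:f(x)>t\}\bigr)\,t^{n-1}\dd t\right)^{1/n}.
\end{equation*}
\item If $n\ge2$, $a$ is radial, and $f\le\mathbf1_E$ for a Borel set $E\subset B_1$, then
\begin{equation*}
 \sup_{B_1}u^+\le C(n,\sigma,\lambda,\Lambda)\,\Hc{n-2+\sigma}(E)^{\sigma/(n+\sigma)}.
\end{equation*}
\item If $0<s<n-C_0\eps^2$ and $f\le\mathbf1_E$ for a Borel set $E\subset B_1$, then
\begin{equation*}
 \sup_{B_1}u^+\le C(n,\sigma,\lambda,\Lambda,s)\,\Hc s(E)^{\sigma/(2n+2\sigma)}.
\end{equation*}
\end{enumerate}
\end{theorem}

For our operators, a single thin set carries the entire mass of every nonnegative adjoint solution.

\begin{corollary}\label{green}
For each $s$-singular coefficient constructed in Theorem~\ref{main}, there is a Borel set $Z\subset\R^n$ with $\Hc s(Z)=0$, hence $\dim_HZ\le s$, with the following property. If $\Omega$ is open and $\mu\ge0$ is a finite Borel measure on $\R^n$ such that
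\begin{equation}\label{adjointbound}
 \Bigl|\int L_a\varphi\dd\mu\Bigr|\le C\|\varphi\|_\infty,\qquad\varphi\in C_c^\infty(\Omega),
\end{equation}
then $\mu(\Omega\setminus Z)=0$. This applies to every Green measure of $B_1$, for which $\int L_a\varphi\dd\mu=-\varphi(x_0)$.
\end{corollary}

The example of \cite{JX26} can also be improved in the regularity of the coefficient. C.~Liu, as reported in \cite{DJK26,Ryu26}, showed that $L^p$ estimates for $(-\Delta)^{\sigma/2}u$ can fail for uniformly continuous coefficients. Ryu \cite{Ryu26} proves such estimates under a Dini condition, and Dong--Jung--Kim \cite{DJK26} identify the square-Dini condition as the exact threshold. We show that beyond this threshold even the qualitative bound for $u$ itself is lost.

\begin{theorem}\label{modulus}
Let $n\ge1$, $0<\sigma<2$, and $0<\lambda<\Lambda$. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with $\omega(0)=0$. An $n$-singular coefficient satisfying
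\begin{equation}\label{modulusbound}
 |a(x,y)-a(x',y')|\le\omega(|x-x'|+|y-y'|)
\end{equation}
exists if and only if $\int_0^1\omega(t)^2t^{-1}\dd t=\infty$. It can then be taken radial.
\end{theorem}

The new part of Theorem~\ref{modulus} is the existence assertion. The converse is a short deduction from \cite{DJK26}.

We take two ideas from \cite{JX26}: the coefficient oscillates faster in $x$ at shorter jump lengths, and a periodic subsolution is localized by a convex truncation. In place of the adjoint and Poisson equations solved there, we use explicit sums of dilates of one periodic function. The ratio of consecutive scales is fixed, and this is what allows us to count dimensions. Section~\ref{sec:prelim} reduces the counterexamples to periodic subsolutions, which are built in Sections~\ref{sec:large} and~\ref{sec:small}. Section~\ref{sec:adjoint} bounds the concentration of adjoint measures. The main results are deduced in Section~\ref{sec:proofs}, and two standard facts are verified in Appendix~\ref{sec:appendix}.

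\section{Preliminaries and periodic subsolutions}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:small}, periodic means $\Z^n$-periodic, and $Q=[0,1)^n$. The space $C_b^2(\R^n)$ consists of the $C^2$ functions whose derivatives of order at most two are bounded. We write $[v]_{\sigma/2}$ for the H\"older seminorm of exponent $\sigma/2$ on $\R^n$, and $\|v\|_{C^{\sigma/2}}=\|v\|_\infty+[v]_{\sigma/2}$. Since
\begin{equation}\label{increment}
 |\delta_yv(x)|\le\min\{4\|v\|_\infty,\ \|D^2v\|_\infty|y|^2\},
\end{equation}
the integral in \eqref{operator} defines $L_bv$ for $v\in C_b^2(\R^n)$ and every bounded Borel function $b$ that is even in $y$. In particular, $L_1$ is a positive multiple of $-(-\Delta)^{\sigma/2}$. We use the product rule
\begin{equation}\label{product}
 \bigl(L_a(vw)-vL_aw-wL_av\bigr)(x)
 =2\int_{\R^n}\frac{(v(x+y)-v(x))(w(x+y)-w(x))}{|y|^{n+\sigma}}a(x,y)\dd y.
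\end{equation}

Let $\bar\delta_yv(x)$ be the average of $\delta_{Oy}v(x)$ over all orthogonal matrices $O$. If $b$ is radial in $y$, then $\delta_y$ may be replaced by $\bar\delta_y$ in $L_b$. The divergence theorem gives
\begin{equation}\label{spherical}
 \bar\delta_yv(x)=\frac2n\int_0^{|y|}\frac t{|B_t|}\int_{B_t(x)}\Delta v(z)\dd z\dd t.
\end{equation}

For $\tau>0$, fix a smooth convex function $H_\tau$ that vanishes on $(-\infty,0]$ and satisfies $0\le H_\tau'\le1$ and $H_\tau(t)\ge t-\tau$. Convexity gives
\begin{equation}\label{kato}
 L_aH_\tau(v)\ge H_\tau'(v)L_av.
\end{equation}

\begin{definition}\label{concentrating}
A concentrating sequence for a smooth coefficient $a$ consists of smooth periodic functions $W_J$ and closed periodic sets $F_J$, defined for all large $J$, such that $\|W_J\|_{C^{\sigma/2}}\to0$ and
\begin{equation*}
 L_aW_J\ge1\ \text{ in }\R^n\setminus F_J,\qquad L_aW_J\ge-\beta\ \text{ in }\R^n,
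\end{equation*}
with $\beta>0$ independent of $J$.
\end{definition}

The proof of the first assertion below adapts the truncation in \cite[Proposition~2.6]{JX26}.

\begin{proposition}\label{localization}
Let $(W_J,F_J)$ be a concentrating sequence for $a$.
\begin{enumerate}
\item If $\Hc s(F_J\cap Q)\to0$, then $a$ is $s$-singular.
\item The conclusion of Corollary~\ref{green} holds for $a$ if
\begin{equation}\label{summable}
 \sum_J\Hc s(F_J\cap Q)<\infty.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a smooth function $0\le\theta\le1$ that equals $0$ on $B_{1/4}$ and $1$ outside $B_{1/2}$. Choose $\tau>0$ with $5\tau\|L_a\theta\|_\infty\le1$, and consider $J$ so large that $\|W_J\|_\infty\le\tau$. Then $z_J=W_J+3\tau-5\tau\theta$ satisfies
\begin{equation*}
 z_J\ge2\tau\text{ on }B_{1/4},\qquad z_J\le-\tau\text{ outside }B_{1/2},\qquad L_az_J\ge-(\beta+1)\mathbf1_{F_J}.
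\end{equation*}
The function $u_J=H_\tau(z_J)/(\beta+1)$ is nonnegative, belongs to $C_c^\infty(B_1)$, and is at least $d=\tau/(\beta+1)$ on $B_{1/4}$. By \eqref{kato}, $L_au_J\ge-\mathbf1_{F_J'}$, where $F_J'=F_J\cap\overline{B_{1/2}}$. This compact set lies in $2^n$ translates of $F_J\cap Q$. Hence there are open sets $E_J$ with $F_J'\subset E_J\subset B_1$ and $\Hc s(E_J)\to0$. It remains to take $f_J\in C_c^\infty(E_J)$ with $\mathbf1_{F_J'}\le f_J\le1$.

(ii) Let $Z$ be the set of points belonging to infinitely many $F_J$. Countable subadditivity, periodicity and \eqref{summable} give $\Hc s(Z)=0$. Let $0\le\varphi\in C_c^\infty(\Omega)$. Since $1+\sigma/2>\sigma$, \eqref{product} yields
\begin{equation*}
 \|L_a(\varphi W_J)-\varphi L_aW_J\|_\infty\le C_\varphi\|W_J\|_{C^{\sigma/2}}\to0.
\end{equation*}
Testing \eqref{adjointbound} with $\varphi W_J$, we find that $\int\varphi L_aW_J\dd\mu\to0$. By Fatou's lemma,
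\begin{equation*}
 \int\varphi\,(\mathbf1_{\R^n\setminus Z}-\beta\mathbf1_Z)\dd\mu\le0.
\end{equation*}
Thus the signed measure $(\mathbf1_{\R^n\setminus Z}-\beta\mathbf1_Z)\mu$ is nonpositive in $\Omega$. Evaluating it on $\Omega\setminus Z$ gives $\mu(\Omega\setminus Z)=0$.
\end{proof}

\section{Concentration for large ellipticity ratios}\label{sec:large}

In this section, $\lambda=1$ and $\Lambda$ is at our disposal.

\begin{proposition}\label{large}
Let $0<s\le n$ and $s>n(\sigma-1)$. For some $\Lambda=\Lambda(n,\sigma,s)$, there is a smooth coefficient $1\le a\le\Lambda$ with a concentrating sequence satisfying \eqref{summable}. If $s>n-2+\sigma$, then $a$ can be taken radial.
\end{proposition}

Given a smooth periodic function $v$ and an integer $M\ge2$, define $v_k(x)=M^{-k\sigma}v(M^kx)$ for $k\in\Z$. Use the first bound in \eqref{increment} for $k>0$ and the second for $k<0$. With a constant $C_\sigma>0$ depending only on $\sigma$, we obtain
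\begin{equation}\label{error}
 \sum_{k\ne0}|\delta_yv_k(x)|\le e(y):=C_\sigma\bigl(M^{-\sigma}\|v\|_\infty+M^{\sigma-2}\|D^2v\|_\infty|y|^2\bigr).
\end{equation}
We need a function $v$ that has, at each point outside a small set, one positive second difference exceeding the contribution of all other scales.

\begin{definition}\label{cell}
An $s$-cell is a triple $(M,v,T)$, with $M,v$ as above and $T\subset\R^n$ open, periodic and nonempty, such that:
\begin{enumerate}
\item the number $N$ of cubes $M^{-1}(m+Q)$, $m\in\{0,\dots,M-1\}^n$, that meet $\overline T$ satisfies $2N<M^s$;
\item for each $x\notin T$, there is $y\in\R^n$ with $\delta_yv(x)>e(y)$.
\end{enumerate}
The cell is radial if \textup{(ii)} holds with $\bar\delta_y$ in place of $\delta_y$.
\end{definition}

The next two lemmas supply the cells.

\begin{lemma}\label{generalcell}
If $0<s\le n$ and $s>n(\sigma-1)$, then an $s$-cell exists.
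\end{lemma}

\begin{proof}
The assumptions allow us to choose first $\gamma$ and then $\alpha$ such that
\begin{equation}\label{exponents}
 1-\frac sn<\gamma<\min\{1,2-\sigma\},\qquad0<\alpha<\min\{1,\sigma\},\qquad\gamma(2-\alpha)<2-\sigma.
\end{equation}
Indeed, the last inequality holds at $\alpha=\min\{1,\sigma\}$, and hence for slightly smaller $\alpha$. Define $R>1$ by $R^\alpha=2/(2-2^\alpha)$. For large $M$, put $\rho=M^{-\gamma}$ and
\begin{equation*}
 w(x)=\rho^2+\sum_{i=1}^n\sin^2(\pi x_i),\qquad v=-w^{\alpha/2},\qquad T=\Z^n+B_{R\rho}.
\end{equation*}
The constants below are independent of $M$. We have $N\le(2R\rho M+2)^n\le CM^{n(1-\gamma)}$. Since $n(1-\gamma)<s$, Definition~\ref{cell}\,(i) holds for large $M$.

From $|Dw|^2\le4\pi^2w$, $|D^2w|\le C$ and $w\ge\rho^2$, we get $\|v\|_\infty\le C$ and $\|D^2v\|_\infty\le C\rho^{\alpha-2}$. By periodicity, it suffices to check (ii) for $x\in[-\frac12,\frac12]^n$ with $|x|\ge R\rho$. Take $y=x$. Since $w(2x)\le4w(x)$ and $w(x)\ge|x|^2$,
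\begin{equation*}
 \delta_xv(x)=2w(x)^{\alpha/2}-w(2x)^{\alpha/2}-\rho^\alpha
 \ge(2-2^\alpha)|x|^\alpha-\rho^\alpha\ge\frac{2-2^\alpha}2|x|^\alpha.
\end{equation*}
On the other hand, $\rho\le|x|\le\sqrt n$ gives
\begin{equation*}
 e(x)\le C\bigl(M^{\gamma\alpha-\sigma}+M^{\gamma(2-\alpha)-(2-\sigma)}\bigr)|x|^\alpha.
\end{equation*}
Both exponents of $M$ are negative by \eqref{exponents}, so (ii) holds for large $M$.
\end{proof}

\begin{lemma}\label{radialcell}
If $0<s\le n$ and $s>n-2+\sigma$, then a radial $s$-cell exists.
\end{lemma}

\begin{proof}
For $n=1$, we have $\bar\delta_y=\delta_y$, and Lemma~\ref{generalcell} applies. Let $n\ge2$, and set $r(x)=\dist((x_1,x_2),\Z^2)$. Let $G$ be the Green function of $-\Delta$ on $\R^2/\Z^2$, regarded as a function on $\R^n$ depending only on $(x_1,x_2)$. Thus $\Delta G=1$ where $r>0$, and $G+\frac1{2\pi}\log r$ is smooth near $\{r=0\}$. Add a constant so that $G\ge1$. Where $r>0$, we then have $G\le C\log(2/r)$, $|DG|\le C/r$, $|D^2G|\le C/r^2$, and
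\begin{equation}\label{subharmonic}
 \Delta(G^2)=2G+2|DG|^2\ge cr^{-2}
\end{equation}
for some $c>0$.

Choose $\gamma$ with $n-s<2\gamma<2-\sigma$, and a smooth function $\vartheta$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. For large $M$, put
\begin{equation*}
 \rho=M^{-\gamma},\qquad v=\vartheta(r/\rho)G^2,\qquad T=\{r<2\rho\}.
\end{equation*}
Then $N\le(4\rho M+2)^2M^{n-2}\le CM^{n-2\gamma}$, which gives Definition~\ref{cell}\,(i) for large $M$. The function $v$ is smooth, and $\|v\|_\infty+\rho^2\|D^2v\|_\infty\le C(\log M)^2$. Therefore
\begin{equation*}
 \sup_{|y|\le1}e(y)\le C(\log M)^2\bigl(M^{-\sigma}+M^{2\gamma-(2-\sigma)}\bigr)\to0\qquad\text{as }M\to\infty.
\end{equation*}
Let $x\notin T$ and $t=r(x)/2$, so that $\rho\le t\le1$. On $B_t(x)$, we have $t\le r\le3t$ and hence $v=G^2$. By \eqref{spherical} and \eqref{subharmonic}, $\bar\delta_yv(x)\ge c/(9n)$ for $|y|=t$. This exceeds $e(y)$ when $M$ is large.
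\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Fix an $s$-cell $(M,v,T)$, chosen radial if $s>n-2+\sigma$.

\smallskip\noindent
\emph{Step 1. The coefficient at one scale.}
Let $\Phi(x,y)=\delta_yv(x)-e(y)$, with $\bar\delta_y$ in place of $\delta_y$ in the radial case. Take a smooth function $\Theta$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$, and define $b=\Theta(\Phi)$. Then $b$ is smooth, bounded, nonnegative, periodic in $x$, and even in $y$. In the radial case it is radial in $y$.

Since $N<M^n$, we have $T\ne\R^n$, so $v$ is not constant. Hence $e(0)>0$ and $e(y)\to\infty$ as $|y|\to\infty$. By \eqref{increment}, $b$ vanishes unless $y$ belongs to a fixed compact subset of $\R^n\setminus\{0\}$. In both cases,
\begin{equation*}
 \int_{\R^n}\bigl(\delta_yv(x)-e(y)\bigr)\frac{b(x,y)}{|y|^{n+\sigma}}\dd y
 =\int_{\R^n}\frac{\Phi(x,y)\Theta(\Phi(x,y))}{|y|^{n+\sigma}}\dd y.
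\end{equation*}
The right-hand side is continuous, periodic and nonnegative. By Definition~\ref{cell}\,(ii), it is positive on the closed periodic set $\R^n\setminus T$. After multiplying $\Theta$ by a constant, we may assume that it is at least $1$ there. By \eqref{error},
\begin{equation}\label{onescale}
 \sum_{k\in I}L_bv_k\ge\mathbf1_{\R^n\setminus T}\qquad\text{for every finite }I\subset\Z\text{ with }0\in I.
\end{equation}
The support property of $b$ and \eqref{increment} also give
\begin{equation}\label{coarse}
 \|L_bv_{-m}\|_\infty\le CM^{-m(2-\sigma)},\qquad m\ge1.
\end{equation}

\smallskip\noindent
\emph{Step 2. Summation over the scales.}
Choose $0<\eta<1$ with $2NM^{n\eta}<M^s$. Set $A=\|L_1v\|_\infty$, $K=(A+2)/\eta$, and
\begin{equation*}
 b_i(x,y)=b(M^ix,M^iy),\qquad a=1+K\sum_{i\ge1}b_i,\qquad V_J=\sum_{k=1}^Jv_k.
\end{equation*}
The supports of the $b_i$ have bounded overlap and are locally finite in $\{y\ne0\}$. Thus $a$ is a smooth coefficient with $1\le a\le\Lambda$ for some $\Lambda$, and it is radial if the cell is. A change of variables gives
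\begin{equation*}
 L_1v_k(x)=(L_1v)(M^kx),\qquad L_{b_i}v_k(x)=(L_bv_{k-i})(M^ix).
\end{equation*}
For $1\le i\le J$, \eqref{onescale} yields $L_{b_i}V_J(x)\ge\mathbf1_{\R^n\setminus T}(M^ix)$. For the remaining indices, \eqref{coarse} yields
\begin{equation*}
 \sum_{i>J}|L_{b_i}V_J|\le C\sum_{m\ge1}mM^{-m(2-\sigma)}=:C_1.
\end{equation*}
Consequently,
\begin{equation}\label{count}
 L_aV_J(x)\ge K\,\#\{1\le i\le J:M^ix\notin T\}-AJ-KC_1.
\end{equation}

Let $F_J$ be the closed periodic set of those $x$ for which $M^ix\in\overline T$ for at least $(1-\eta)J$ indices $i\in\{1,\dots,J\}$. Put $W_J=V_J/J$. For $J\ge KC_1$, \eqref{count} gives $L_aW_J\ge1$ outside $F_J$ and $L_aW_J\ge-A-1$ everywhere. Moreover, $\|v_k\|_{C^{\sigma/2}}\le CM^{-k\sigma/2}$ for $k\ge1$, so $\|W_J\|_{C^{\sigma/2}}\le C/J$. Hence $(W_J,F_J)$ is a concentrating sequence.

\smallskip\noindent
\emph{Step 3. The content of $F_J$.}
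Expand the coordinates of $x\in Q$ in base $M$, and let $m_1,m_2,\ldots\in\{0,\dots,M-1\}^n$ be the successive vectors of digits. If $M^ix\in\overline T$, then $m_{i+1}$ takes one of $N$ values. For $x\in F_J$, this condition fails on a set of at most $\eta J$ indices $i\le J$, and there are at most $2^J$ such sets. So there are at most $M^n2^JN^JM^{n\eta J}$ possible strings $(m_1,\dots,m_{J+1})$. Each string determines a cube of side $M^{-J-1}$. Therefore
\begin{equation*}
 \Hc s(F_J\cap Q)\le C\bigl(2NM^{n\eta-s}\bigr)^J,
\end{equation*}
and \eqref{summable} follows from the choice of $\eta$.
\end{proof}

\section{Concentration for arbitrary ellipticity ratios}\label{sec:small}

Now let $0<\lambda<\Lambda$ be prescribed. Choose $\kappa>0$ so that
\begin{equation*}
 d\nu(y)=\frac{2(1-\cos2\pi y_1)}{\kappa|y|^{n+\sigma}}\dd y
\end{equation*}
is a probability measure. Fix a radial $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $0\le\chi\le1$ and $\int\chi\dd\nu\ge3/4$. Then fix an integer $M\ge3$ such that the functions $\chi(M^m\,\cdot)$, $m\in\Z$, have disjoint supports. These choices depend only on $n$ and $\sigma$. The numbers $q_m=\int\chi(M^my)\dd\nu(y)$ satisfy
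\begin{equation}\label{qm}
 \tfrac34\le q_0\le1,\qquad\sum_{m\ne0}q_m\le\tfrac14,\qquad q_m\le CM^{-m(2-\sigma)}\quad(m\ge1).
\end{equation}
Given amplitudes $0<\eps_k\le\eps$, $k\ge1$, define $S_J=\sum_{k=1}^J\eps_k^2$ and
\begin{equation}\label{lacunary}
 \xi_k(x)=\eps_k\cos(2\pi M^kx_1),\qquad a(x,y)=a_*\Bigl(1-\sum_{k\ge1}\xi_k(x)\chi(M^ky)\Bigr).
\end{equation}
This is a smooth radial coefficient satisfying \eqref{ellipticity}. Matching frequencies and scales in this way is a classical source of unbounded operators \cite{Ching72}; for unboundedness of $L_a$, see \cite{DJK26,Ryu26}. Here we use it to produce subsolutions.

\begin{proposition}\label{small}
Let $a$ be given by \eqref{lacunary}, and let $c_0=(1600\log M)^{-1}$.
\begin{enumerate}
\item If $\eps_k=\eps$ for all $k$, then $a$ has a concentrating sequence satisfying \eqref{summable} for $n-c_0\eps^2\le s\le n$.
\item If $S_J\to\infty$, then $a$ has a concentrating sequence with $|F_J\cap Q|\to0$.
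\end{enumerate}
\end{proposition}

The proof rests on two lemmas about the functions
\begin{equation*}
 v_k=\frac{M^{-k\sigma}}{\kappa a_*}\xi_k,\qquad X_k=\xi_k-\frac{\eps_k^2}4\cos(4\pi M^kx_1),\qquad Y_J=\sum_{k=1}^JX_k,\qquad Y_0=0.
\end{equation*}
Note that $|X_k|\le2\eps_k$. All constants in this section are independent of $k$ and $J$.

\begin{lemma}\label{gain}
For every $J\ge1$,
\begin{equation*}
 \sum_{k=1}^JL_av_k\ge\frac{S_J}4-Y_J-C,\qquad\sum_{k=1}^J|L_av_k+X_k|\le2S_J+C.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\delta_y\xi_k=-2(1-\cos2\pi M^ky_1)\xi_k$. After rescaling $y$,
\begin{equation*}
 L_av_k(x)=-\xi_k(x)\int\frac{a(x,M^{-k}y)}{a_*}\dd\nu(y)
 =-\xi_k+q_0\xi_k^2+\sum_{i\ge1,\ i\ne k}q_{i-k}\xi_i\xi_k.
\end{equation*}
Use $2|\xi_i\xi_k|\le\xi_i^2+\xi_k^2$ for $i\le J$, and $|\xi_i\xi_k|\le1$ for $i>J$. By \eqref{qm},
\begin{equation*}
 \sum_{k=1}^J\ \sum_{i\ge1,\ i\ne k}q_{i-k}|\xi_i\xi_k|\le\frac14\sum_{k=1}^J\xi_k^2+\sum_{m\ge1}mq_m\le\frac14\sum_{k=1}^J\xi_k^2+C.
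\end{equation*}
This gives the second assertion. It also gives $\sum_{k\le J}L_av_k\ge\sum_{k\le J}(\frac12\xi_k^2-\xi_k)-C$, which is the first, because $\frac12\xi_k^2-\xi_k=\frac14\eps_k^2-X_k$.
\end{proof}

The next lemma contains two classical bounds for lacunary sums. The first is Azuma's inequality for multiplicative systems \cite{Azuma67}.

\begin{lemma}\label{deviation}
For every $J\ge1$,
\begin{equation*}
 \bigl|Q\cap\{Y_J\ge S_J/10\}\bigr|\le\exp(-S_J/800),\qquad
 \Bigl|Q\cap\Bigl\{\max_{k\le J}|Y_k|\ge S_J/8\Bigr\}\Bigr|\le C/S_J.
\end{equation*}
\end{lemma}

\begin{proof}
Since $M^k>2\sum_{1\le i<k}M^i$, every nonempty product of distinct $X_k$ has mean zero on $Q$. By convexity,
\begin{equation*}
 \exp(tX_k)\le\cosh(2\eps_kt)+\frac{X_k}{2\eps_k}\sinh(2\eps_kt).
\end{equation*}
Multiplying and integrating gives $\int_Q\exp(tY_J)\le\prod_{k\le J}\cosh(2\eps_kt)\le\exp(2t^2S_J)$. Chebyshev's inequality with $t=1/40$ proves the first bound.

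As functions of $x_1$, $Y_k$ has frequencies of modulus at most $2M^k$, and $Y_J-Y_k$ has frequencies of modulus at least $3M^k$. Hence $Y_k=Y_J*M^k\phi(M^k\,\cdot)$, where $\phi$ is a Schwartz function on $\R$ whose Fourier transform equals $1$ on $[-2,2]$ and vanishes outside $(-3,3)$. So $\max_{k\le J}|Y_k|$ is bounded by a constant times the Hardy--Littlewood maximal function of $Y_J$. By orthogonality, $\int_Q\max_{k\le J}|Y_k|^2\le C\int_QY_J^2\le CS_J$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
\emph{Step 1. Constant amplitudes.}
Here $S_J=\eps^2J$. Define
\begin{equation*}
 W_J=\frac{16}{S_J}\sum_{k=1}^Jv_k,\qquad F_J=\{Y_J\ge S_J/8\}.
\end{equation*}
Then $\|W_J\|_{C^{\sigma/2}}\le C/S_J$. For large $J$, Lemma~\ref{gain} gives $L_aW_J\ge3-16Y_J/S_J$. This is at least $1$ outside $F_J$ and at least $-32/\eps$ everywhere. Thus the sequence is concentrating.

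Divide $Q$ into cubes of side $M^{-J}$. Since $|DY_J|\le CM^J$, for large $J$ we have $Y_J\ge S_J/8-C\ge S_J/10$ on each cube that meets $F_J$. By Lemma~\ref{deviation}, there are at most $M^{nJ}\exp(-\eps^2J/800)$ such cubes. Hence
\begin{equation*}
 \Hc s(F_J\cap Q)\le CM^{(n-s)J}\exp(-\eps^2J/800)\le C\exp(-\eps^2J/1600)
\end{equation*}
for $s\ge n-c_0\eps^2$. This proves (i).

\smallskip\noindent
\emph{Step 2. A stopped sum for general amplitudes.}
The quotient $Y_J/S_J$ need no longer be bounded, so we switch off the terms where the partial sums are large. Fix $g\in C_c^\infty(\R)$ with $0\le g\le1$ and $g=1$ on $[-\frac18,\frac18]$. For $J$ with $S_J\ge1$ and $1\le k\le J$, set
\begin{equation*}
 g_k=g(Y_{k-1}/S_J),\qquad V_J=\sum_{k=1}^Jg_kv_k,\qquad\eta_k=\frac1{S_J}\sum_{1\le i<k}\eps_iM^{-(k-i)\sigma/2}.
\end{equation*}
We have $\eta_k\le C$, and $2\eps_i\eps_k\le\eps_i^2+\eps_k^2$ gives $\sum_{k\le J}\eps_k\eta_k\le C$. By the chain rule, the function $\widetilde g_k(x)=g_k(M^{-k}x)$ satisfies
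\begin{equation*}
 [\widetilde g_k]_{\sigma/2}+\|D\widetilde g_k\|_\infty+\|D^2\widetilde g_k\|_\infty\le C\eta_k.
\end{equation*}
In particular, $\|g_kv_k\|_{C^{\sigma/2}}\le CM^{-k\sigma/2}$, so $\|V_J\|_{C^{\sigma/2}}\le C$. Applying \eqref{product} and rescaling $y$ by $M^k$, we obtain
\begin{equation*}
 |L_a(g_kv_k)-g_kL_av_k|\le C\eps_k\eta_k\int_{\R^n}\frac{\min\{|y|^2,|y|^{\sigma/2}\}}{|y|^{n+\sigma}}\dd y\le C\eps_k\eta_k.
\end{equation*}
Summation gives
\begin{equation}\label{commutator}
 \Bigl|L_aV_J-\sum_{k=1}^Jg_kL_av_k\Bigr|\le C.
\end{equation}

\smallskip\noindent
\emph{Step 3. Lower bounds for the stopped sum.}
Let $F_J=\{\max_{k\le J}|Y_k|\ge S_J/8\}$. Lemma~\ref{deviation} gives $|F_J\cap Q|\to0$. Outside $F_J$, all $g_k$ equal $1$, so \eqref{commutator} and Lemma~\ref{gain} give $L_aV_J\ge S_J/8-C$ there.

For a bound valid everywhere, let $h(t)=\int_0^tg$, which is a bounded function. Taylor's formula gives
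\begin{equation*}
 \bigl|S_J\bigl(h(Y_k/S_J)-h(Y_{k-1}/S_J)\bigr)-g_kX_k\bigr|\le C\eps_k^2/S_J.
\end{equation*}
The sum telescopes, so $|\sum_{k\le J}g_kX_k|\le CS_J$. The second inequality of Lemma~\ref{gain} and \eqref{commutator} now give $|L_aV_J|\le CS_J$ in $\R^n$. Thus $W_J=16V_J/S_J$ and $F_J$ form a concentrating sequence, and (ii) follows.
\end{proof}

\section{Estimates for adjoint measures}\label{sec:adjoint}

In this section, periodic means $4\Z^n$-periodic. We identify $\T=\R^n/4\Z^n$ with $[-2,2)^n\supset B_1$, and balls with their images in $\T$. The positive constants $c,C$ depend only on $n,\sigma,\lambda,\Lambda$, and on $s$ when it occurs.

\begin{definition}\label{adjointmeasure}
Let the coefficient $a$ be periodic in $x$. A Borel probability measure $\mu$ on $\T$ is an adjoint measure for $a$ if $\int g\dd\mu\le0$ whenever $g\in C(\T)$ and $g\le L_a\varphi$ for some $\varphi\in C^2(\T)$.
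\end{definition}

Such a measure always exists by Lemma~\ref{existence}.

\begin{proposition}\label{nonconcentration}
Let $\mu$ be an adjoint measure for $a$, and let $E\subset B_1$ be a Borel set.
\begin{enumerate}
\item If $n\ge2$ and $a$ is radial, then $\mu(E)\le C\Hc{n-2+\sigma}(E)$.
\item There is $C_0=C_0(n,\sigma)$ such that $\mu(E)\le C\Hc s(E)^{1/2}$ whenever $0<s<n-C_0\eps^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) It suffices to prove that $\mu(B_r(x_0))\le Cr^{n-2+\sigma}$, and we may assume $r<1/2$. Take $0\le\psi\in C^\infty(\T)$ with $\int_\T\psi=1$ and $\psi\ge cr^{-n}$ on $B_{2r}(x_0)$. The Green function $G$ of $-\Delta$ on $\T$ is integrable and bounded below; add a constant so that $G\ge0$. Then $\varphi=-G*\psi$ satisfies
\begin{equation*}
 \varphi\le0,\qquad\|\varphi\|_{L^1(\T)}\le C,\qquad\Delta\varphi=\psi-4^{-n}.
\end{equation*}
By \eqref{spherical},
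\begin{equation*}
 \bar\delta_y\varphi(x)\ge\bigl(cr^{-n}\mathbf1_{B_r(x_0)}(x)\mathbf1_{\{|y|<r\}}-1\bigr)|y|^2/n.
\end{equation*}
We use this for $|y|\le1$. Since $\varphi(x)\le0$, the contribution of $|y|>1$ to $L_a\varphi(x)$ is at least
\begin{equation*}
 -2\Lambda\int_{|y|>1}|\varphi(x+y)|\,|y|^{-n-\sigma}\dd y\ge-C.
\end{equation*}
As $a$ is radial, we conclude that $L_a\varphi\ge cr^{2-n-\sigma}\mathbf1_{B_r(x_0)}-C$. Approximate the indicator from below by continuous functions and apply Definition~\ref{adjointmeasure}. This gives $cr^{2-n-\sigma}\mu(B_r(x_0))\le C$.

(ii) Let $p_t$ be the convolution kernel of $\exp(tL_1)$ on $\R^n$. Put $P_t=\sum_{k\in\Z^n}p_t(\cdot+4k)$ and $\mu_t=P_t*\mu$. Fix $z$, and let $\varphi=P_t(\cdot-z)$. By $|a-a_*|\le\eps a_*$ and Lemma~\ref{heat},
\begin{equation*}
 L_a(\pm\varphi)\ge a_*\bigl(\pm L_1\varphi-A_0\eps t^{-1}\varphi\bigr).
\end{equation*}
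The right-hand side is continuous, and $L_1P_t=\partial_tP_t$. Definition~\ref{adjointmeasure} therefore gives
\begin{equation}\label{timederivative}
 |\partial_t\mu_t|\le A_0\eps t^{-1}\mu_t.
\end{equation}

Let $\Psi(t)=\int_\T\mu_t^2$. By Parseval's identity, $\Psi(t)=\sum_{k\in\Z^n}\gamma_k\exp(-2ct|k|^\sigma)$ with $0\le\gamma_k\le C$. Hence $\Psi$ is nonincreasing, $\Psi(1)\le C$, $\Psi'(t)\to0$ as $t\to\infty$, and $\Psi''=4\int_\T(\partial_t\mu_t)^2$. By \eqref{timederivative},
\begin{equation*}
 -\Psi'(t)=\int_t^\infty\Psi''(\tau)\dd\tau\le4A_0^2\eps^2\int_t^\infty\frac{\Psi(\tau)}{\tau^2}\dd\tau\le\frac{4A_0^2\eps^2}t\Psi(t).
\end{equation*}
Integrating, with $C_0=4\sigma A_0^2$, we obtain
\begin{equation}\label{L2growth}
 \Psi(r^\sigma)\le Cr^{-C_0\eps^2},\qquad0<r\le1.
\end{equation}

Now cover $E$ by balls with radii $r_i$, and put $h=\sum_ir_i^s$. We must show that $\mu(E)\le Ch^{1/2}$, so we may assume $h<1$. For $k\ge0$, let $r=2^{-k}$, and let $U_k$ be the union of the balls with $r/2<r_i\le r$. There are at most $2^shr^{-s}$ of them. The union $U_k'$ of the concentric balls of radius $2r$ thus has $|U_k'|\le Chr^{n-s}$. Since $\int_{B_r}p_{r^\sigma}=\int_{B_1}p_1>0$, the Cauchy--Schwarz inequality and \eqref{L2growth} give
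\begin{equation*}
 \mu(U_k)\le C\int_{U_k'}\mu_{r^\sigma}\le Ch^{1/2}\,2^{-k(n-s-C_0\eps^2)/2}.
\end{equation*}
Summing over $k$ completes the proof.
\end{proof}

The following lemma turns these bounds into maximum estimates.

\begin{lemma}\label{reduction}
Let $a$ be a coefficient, not necessarily periodic. Let $u\in C_b^2(\R^n)$ satisfy \eqref{operator} with $f\le\mathbf1_E$, where $E\subset B_1$ is a Borel set, and suppose that $m=\sup u>0$. There is a periodic coefficient $\widetilde a$ with the same $\lambda,\Lambda$, radial if $a$ is radial, whose adjoint measures satisfy
\begin{equation*}
 m^{1+n/\sigma}\le C\mu(E).
\end{equation*}
\end{lemma}

\begin{proof}
The function $U_0=H_{m/4}(u)$ is nonnegative and vanishes outside $B_1$. Let $U=\sum_{k\in\Z^n}U_0(\cdot+4k)$. Define $\widetilde a(x,y)=\Lambda$ if $\delta_yU(x)>0$, and $\widetilde a(x,y)=\lambda$ otherwise; if $a$ is radial, use $\bar\delta_y$ instead. Then $L_{\widetilde a}U\ge L_aU$. Moreover, $L_{\widetilde a}U$ is continuous by dominated convergence, since $t\mapsto\Lambda t^+-\lambda t^-$ is continuous.

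In $B_1$, \eqref{kato} gives $L_aU\ge L_aU_0\ge-\mathbf1_E$. In $\T\setminus B_1$, we have $U=0$, and hence $L_aU\ge c\int U_0$. Definition~\ref{adjointmeasure} with $g=L_{\widetilde a}U$ yields
\begin{equation}\label{balance}
 c\,\mu(\T\setminus B_1)\int_{\R^n}U_0\le\mu(E).
\end{equation}

We bound both factors on the left from below. Fix a nonzero $0\le\zeta\in C^\infty(\T)$ that vanishes on $B_1$. The continuous function
\begin{equation*}
 g=\int_{\R^n}\frac{\lambda(\delta_y\zeta)^+-\Lambda(\delta_y\zeta)^-}{|y|^{n+\sigma}}\dd y\le L_{\widetilde a}\zeta
\end{equation*}
is at least $c$ on $B_1$ and at least $-C$ on $\T$. Thus $c\mu(B_1)\le C\mu(\T\setminus B_1)$, and so $\mu(\T\setminus B_1)\ge c$.

Next, let $u(x_0)=m$, and choose $t>0$ with $|B_t|=2|\{u>m/2\}|$. Then $u\le m/2$ on at least half of $B_t(x_0)$. Therefore
\begin{equation*}
 1\ge-L_au(x_0)\ge2\lambda\int_{B_t}\frac{m-u(x_0+y)}{|y|^{n+\sigma}}\dd y\ge cmt^{-\sigma}.
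\end{equation*}
It follows that $\int U_0\ge\frac m4|\{u>m/2\}|\ge cm^{1+n/\sigma}$. Substitution in \eqref{balance} proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the maximum estimates. The first uses the observation of \cite{CS09} that all second differences are nonpositive at a point of contact with a supporting plane.

\begin{proof}[Proof of Theorem~\ref{estimates}]
We may assume that $m=\sup u>0$. Assertions (ii) and (iii) follow from Lemma~\ref{reduction}, Lemma~\ref{existence} and Proposition~\ref{nonconcentration}. We prove (i).

\smallskip\noindent
\emph{Step 1. Contact points.}
For $p\in B_{m/4}$, choose a point $x_p$ maximizing $u(x)-p\cdot x$ on $\overline{B_3}$. The maximum exceeds $3m/4$, whereas the function is less than $3m/4$ on $\overline{B_3}\setminus B_1$. Hence $x_p\in B_1$, $u(x_p)>0$, and $Du(x_p)=p$. The function
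\begin{equation*}
 w_p(z)=u(x_p)+p\cdot(z-x_p)-u(z)
\end{equation*}
is nonnegative on $\overline{B_3}$. For $|y|\le2$, we have $\delta_yu(x_p)=-w_p(x_p+y)-w_p(x_p-y)\le0$. For $|y|>2$, we have $\delta_yu(x_p)\le-2u(x_p)<0$. By \eqref{operator}, $f(x_p)>0$ and
\begin{equation}\label{contact}
 \int_{B_t(x_p)}w_p\le\frac{f(x_p)}{2\lambda}t^{n+\sigma},\qquad0<t\le2.
\end{equation}

\smallskip\noindent
\emph{Step 2. Comparison of two slopes.}
Let $p\ne q$ and $t=|x_p-x_q|\in(0,2)$. The ball $B$ with diameter $[x_p,x_q]$ lies in $B_t(x_p)\cap B_t(x_q)$. The function $w_p-w_q$ is affine with gradient $p-q$, so $\int_B|w_p-w_q|\ge c_n|p-q|t^{n+1}$. Together with \eqref{contact}, this gives
\begin{equation}\label{slopes}
 |p-q|\le\frac{C_n}\lambda\bigl(f(x_p)+f(x_q)\bigr)|x_p-x_q|^{\sigma-1}.
\end{equation}

\smallskip\noindent
\emph{Step 3. Covering the set of slopes.}
For $k\in\Z$, let $D_k=\{p\in B_{m/4}:2^k<f(x_p)\le2^{k+1}\}$. Cover the subset $\{f>2^k\}$ of $B_1$ by balls $B_{r_i}(z_i)$. By \eqref{slopes} and $\sigma>1$, the set of $p\in D_k$ with $x_p\in B_{r_i}(z_i)$ has diameter at most $C_n\lambda^{-1}2^kr_i^{\sigma-1}$. Thus $D_k$ has Lebesgue outer measure at most $C_n\lambda^{-n}2^{kn}\Hc{n(\sigma-1)}(\{f>2^k\})$. Since the $D_k$ cover $B_{m/4}$,
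\begin{equation*}
 m^n\le\frac{C_n}{\lambda^n}\sum_{k\in\Z}2^{kn}\Hc{n(\sigma-1)}(\{f>2^k\})
 \le\frac{C_n}{\lambda^n}\int_0^\infty\Hc{n(\sigma-1)}(\{f>t\})\,t^{n-1}\dd t.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The existence assertions in (i) and (ii) follow from Propositions~\ref{large} and~\ref{localization}\,(i). The one in (iii) follows from Propositions~\ref{small}\,(i) and~\ref{localization}\,(i).

Conversely, let $a$ be $s$-singular, with sets $E_j$ as in Definition~\ref{singular}. For $s\le s'\le n$, we have $\Hc{s'}(E_j)\le\Hc s(E_j)^{s'/s}\to0$. If $s\le n(\sigma-1)$, then $\sigma>1$, and Theorem~\ref{estimates}\,(i) gives
\begin{equation*}
 d\le C_n\lambda^{-1}\Hc{n(\sigma-1)}(E_j)^{1/n}\to0,
\end{equation*}
a contradiction. This completes (i), and also (ii) when $n=1$. In the same way, Theorem~\ref{estimates}\,(ii) excludes $s\le n-2+\sigma$ for radial $a$ when $n\ge2$, and Theorem~\ref{estimates}\,(iii) excludes $s<n-C_0\eps^2$.
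\end{proof}

\begin{proof}[Proof of Corollary~\ref{green}]
The concentrating sequences in Propositions~\ref{large} and~\ref{small}\,(i) satisfy \eqref{summable}, so Proposition~\ref{localization}\,(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modulus}]
\emph{Step 1. The divergent case.}
Define $a$ by \eqref{lacunary} with $\eps_k=\tau\omega(M^{-k})$, where $\tau>0$ and $\tau\omega(1)\le\eps$. Since $\omega$ is nondecreasing and the integral diverges, $S_J\to\infty$. By Propositions~\ref{small}\,(ii) and~\ref{localization}\,(i), $a$ is $n$-singular.

Let $h=|x-x'|+|y-y'|$. The values of the $k$th term of the series in \eqref{lacunary} at $(x,y)$ and $(x',y')$ differ by at most
\begin{equation*}
 C\tau\omega(M^{-k})\min\{1,M^kh\}\le C\tau\omega(h).
\end{equation*}
Here we used monotonicity if $h\ge M^{-k}$, and concavity otherwise. At most one term is nonzero at each of the two points. Hence \eqref{modulusbound} holds when $\tau$ is small.

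\smallskip\noindent
\emph{Step 2. The convergent case.}
Fix $\max\{1,n/\sigma\}<p<\infty$, and let $H_p^\sigma$ be the Bessel potential space on $\R^n$. We use two results of Dong--Jung--Kim \cite[Theorems~2.4 and~2.7]{DJK26}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $b$ is bounded, even in $y$, and has a modulus of continuity $\omega_b$ in $x$, uniformly in $y$, then $L_b:H_p^\sigma\to L^p$ has norm at most $C\|b\|_\infty+C(\int_0^1\omega_b(t)^2t^{-1}\dd t)^{1/2}$, with $C=C(n,p,\sigma)$.
\item There are $\kappa_0,C>0$, depending only on $n,p,\sigma,\lambda,\Lambda,\omega$, such that $\kappa_0-L_b:H_p^\sigma\to L^p$ has an inverse of norm at most $C$ whenever $b$ satisfies \eqref{ellipticity} and has the square-Dini modulus $\omega$ in $x$.
\end{enumerate}

Suppose that $a$ satisfies \eqref{modulusbound} and is $n$-singular, with $u_j,f_j,d$ as in Definition~\ref{singular}. Let $a_j$ be a mollification of $a$ in $x$, so close to $a$ that $\|(L_a-L_{a_j})u_j\|_\infty\le1/j$. It has the same ellipticity constants and the same modulus. Fix $\zeta\in C_c^\infty(\R^n)$ with $\zeta=1$ on $B_1$, and use (b) to solve
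\begin{equation*}
 \kappa_0w_j-L_{a_j}w_j=f_j+\zeta/j.
\end{equation*}
The right-hand side tends to zero in $L^p$, so $\tau_j:=\|w_j\|_\infty\to0$ by Sobolev embedding. For fixed $j$, all $x$-derivatives of $a_j$ are bounded. Taking difference quotients of the equation repeatedly, and using (a) and (b), we see that all derivatives of $w_j$ belong to $H_p^\sigma$. Thus $w_j\in C_b^2(\R^n)$, and the equation holds pointwise.

The function $z_j=u_j-w_j$ satisfies $L_{a_j}z_j\ge-\kappa_0\tau_j$ in $B_1$, $z_j\le\tau_j$ outside $B_1$, and $z_j(0)\ge d-\tau_j$. For large $j$, it attains its global maximum at some $x_j\in B_1$. Then
\begin{equation*}
 -\kappa_0\tau_j\le L_{a_j}z_j(x_j)\le-2\lambda(d-2\tau_j)\int_{|y|>2}|y|^{-n-\sigma}\dd y,
\end{equation*}
which is impossible as $j\to\infty$.
\end{proof}

\begin{remark}
For given $\lambda<\Lambda$, let $s_*$ be the infimum of those $s$ for which an $s$-singular coefficient exists. Multiplying $a$ by a constant shows that $s_*$ depends only on $n$, $\sigma$ and $\Lambda/\lambda$, and it is nonincreasing in the ratio. Theorem~\ref{main} gives
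\begin{equation*}
 c_0\eps^2\le n-s_*\le C_0\eps^2,\qquad\lim_{\Lambda/\lambda\to\infty}s_*=n(\sigma-1)^+.
\end{equation*}
We do not determine the exact value of $s_*$ at a fixed ratio.
\end{remark}

\appendix
\section{Adjoint measures and the heat kernel}\label{sec:appendix}

\begin{lemma}\label{existence}
Every coefficient that is $4\Z^n$-periodic in $x$ has an adjoint measure.
\end{lemma}

\begin{proof}
For $\varphi\in C^2(\T)$, we have $L_a\varphi\ge0$ at a minimum point of $\varphi$. Hence the zero functional on $\{L_a\varphi:\varphi\in C^2(\T)\}$ is dominated by the sublinear functional $g\mapsto\sup_\T g$. By the Hahn--Banach theorem, it extends to a linear functional $\ell$ on all bounded functions on $\T$, with $\ell(g)\le\sup_\T g$. Then $\ell$ is positive and $\ell(1)=1$, so its restriction to $C(\T)$ is given by a probability measure $\mu$. If $g\in C(\T)$ and $g\le L_a\varphi$, then $\int g\dd\mu=\ell(g)\le\ell(L_a\varphi)=0$.
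\end{proof}

The next estimate is known from Chen--Zhang \cite[Section~2]{CZ16}. We recall its short derivation.

\begin{lemma}\label{heat}
There is $A_0=A_0(n,\sigma)$ such that the kernel $p_t$ of $\exp(tL_1)$ satisfies
\begin{equation*}
 \int_{\R^n}\frac{|\delta_yp_t(x)|}{|y|^{n+\sigma}}\dd y\le\frac{A_0}tp_t(x),\qquad t>0,\quad x\in\R^n.
\end{equation*}
The same inequality holds for its periodization $P_t$.
\end{lemma}

\begin{proof}
Since $p_t(x)=t^{-n/\sigma}p_1(t^{-1/\sigma}x)$, we may take $t=1$. The stable density satisfies
\begin{equation*}
 p_1(x)\ge c(1+|x|)^{-n-\sigma},\qquad|D^ip_1(x)|\le C(1+|x|)^{-n-\sigma},\quad i=0,1,2;
\end{equation*}
see \cite{BG60} and \cite[Section~2]{CZ16}. For $|y|\le1$, this gives $|\delta_yp_1(x)|\le C|y|^2p_1(x)$. For $|y|>1$, we have $|y|^{-n-\sigma}\le Cp_1(y)$, so this region contributes at most $C(p_1+p_1*p_1)(x)=C(p_1+p_2)(x)\le Cp_1(x)$. Summing over translates gives the assertion for $P_t$.
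\end{proof}

\medskip
\noindent\textbf{AI assistance statement.} This manuscript, including its proofs, was produced by an AI system.

\end{document}
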